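\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hHom}{\widehat{Hom}}
\DeclareMathOperator{\hEnd}{\widehat{End}}
\DeclareMathOperator{\Spech}{Spec^h}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cone}{cone}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\bT}{\mathbf T}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
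\newcommand{\bN}{\mathbf N}
\newcommand{\unit}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[On the Comparison Map of a Finite Tensor Category]
{On the Comparison Map for the Spectrum of \\ a Finite Tensor Category: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 18M05, 18G80; Secondary 18G65}
\keywords{finite tensor categories, tensor triangular geometry, categorical center}

\begin{abstract}
Nakano, Vashaw and Yakimov constructed continuous maps from the Balmer spectrum of a monoidal triangulated category to the spectra of the categorical centers of its cohomology and Tate cohomology rings. Under weak finite generation hypotheses they proved surjectivity statements for these maps, and determined the image for stable categories of finite tensor categories.

We give a short, self-contained proof of all parts of their theorem. It rests on one fact: the objects on which a central class is nilpotent form the two-sided thick ideal generated by the cone of that class. The ordinary and Tate cases are handled by a single argument. No Verdier quotients, properties of support varieties, or complexity theory are needed.
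\end{abstract}

\maketitle

\section{Introduction}

\subsection{\ }
Since the work of Quillen \cite{Q}, the spectrum of a cohomology ring has served as the geometric model for a category of representations. Balmer \cite{B1} attached a second space to every symmetric monoidal triangulated category, built from its prime thick ideals, and then related the two spaces by a comparison map \cite{B2}.

The representations of a finite dimensional Hopf algebra, and more generally the objects of a finite tensor category \cite{EO}, need not commute under the tensor product. The Balmer spectrum still makes sense in this setting \cite{BKS,NVY1}. Nakano, Vashaw and Yakimov \cite{NVY2} showed that the comparison map also survives, once the cohomology ring is replaced by a subring which they call its categorical center. The purpose of this paper is to give a simpler proof of their main theorem.

\subsection{\ }
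Let $\bK$ be a monoidal triangulated category (M$\Delta$C) with unit $\unit$, and fix a collection $\mc K$ of objects generating $\bK$ as a triangulated category. Put
\[
\hHom^\bullet(B,A)=\bigoplus_{i\in\mathbb Z}\Hom(B,\Sigma^iA),\qquad
\Hom^\bullet(B,A)=\bigoplus_{i\geq0}\Hom(B,\Sigma^iA),
\]
and write $\hEnd^\bullet(A)$ and $\End^\bullet(A)$ when $B=A$. These are modules over the graded commutative rings $\widehat R^\bullet=\hEnd^\bullet(\unit)$ and $R^\bullet=\End^\bullet(\unit)$, respectively.

The \emph{categorical center} $\widehat C^\bullet\subseteq\widehat R^\bullet$ is spanned by those $g:\unit\to\Sigma^i\unit$ for which the structure isomorphisms identify $g\otimes\id_X$ with $\id_X\otimes g$ for every $X\in\mc K$. Set $C^\bullet=\widehat C^\bullet\cap R^\bullet$. For the stable category of a finite tensor category one takes $\mc K$ to be the set of simple objects.

We write $\Spech$ for the space of homogeneous prime ideals, and $\Proj C^\bullet$ for the subspace of primes that do not contain the irrelevant ideal $C^{>0}$. An object $A$ has three supports:
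\begin{align*}
V(A)&=\{\bP\in\Spc\bK: A\notin\bP\},\\
\widehat W_C(A)&=\{\mf p\in\Spech\widehat C^\bullet:\mf p\supseteq\Ann_{\widehat C^\bullet}\hEnd^\bullet(A)\},\\
W_C(A)&=\{\mf p\in\Spech C^\bullet:\mf p\supseteq\Ann_{C^\bullet}\End^\bullet(A)\}.
\end{align*}
The two weak finite generation conditions are:
\begin{itemize}
\item[] (wfg) each $\End^\bullet(A)$ is a finitely generated $C^\bullet$-module;
\item[] (wTfg) each $\hEnd^\bullet(A)$ is a finitely generated $\widehat C^\bullet$-module.
\end{itemize}
Passing to a summand of the endomorphisms of $A\oplus B$, one sees that they give finite generation of every $\Hom^\bullet(B,A)$, respectively every $\hHom^\bullet(B,A)$.

\subsection{\ }
The following is \cite[Theorem B]{NVY2}.

\begin{theoremA}
For every M$\Delta$C $\bK$ the following hold.
\begin{enumerate}
\item[(a)] The rule
\[
\widehat\rho(\bP)=\langle g\in\widehat C^\bullet \text{ homogeneous}:\cone(g)\notin\bP\rangle
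\]
defines a continuous map $\widehat\rho:\Spc\bK\to\Spech\widehat C^\bullet$. Contracting to $C^\bullet$ gives a continuous map $\rho:\Spc\bK\to\Spech C^\bullet$, described by the same rule with $C^\bullet$ in place of $\widehat C^\bullet$. Every object $A$ satisfies
\[
V(A)\subseteq\widehat\rho^{\,-1}(\widehat W_C(A))\quad\text{and}\quad V(A)\subseteq\rho^{-1}(W_C(A)).
\]
\item[(b)] Under \textup{(wfg)}, every point of $\Proj C^\bullet$ is in the image of $\rho$.
\item[(c)] Under \textup{(wfg)}, if $\bK$ is the stable category of a finite tensor category, then the image of $\rho$ equals $\Proj C^\bullet$.
\item[(d)] Under \textup{(wTfg)}, the map $\widehat\rho$ is onto.
\end{enumerate}
\end{theoremA}

\begin{remark*}
We allow $W_C(A)$ to contain the irrelevant ideal, as is done in \cite[Section 7]{NVY2}, although the introduction of that paper places $W_C(A)$ in $\Proj C^\bullet$. Part (a) requires this convention: for the bounded derived category of finite dimensional vector spaces, $V(\unit)$ is a point and $\Proj C^\bullet$ is empty. In the situation of (c) the choice makes no difference to $\rho^{-1}(W_C(A))$.
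\end{remark*}

\subsection{\ }
Our approach is to replace $\cone(g)$ by the subcategory $\bN(g)$ of all objects on which $g$ is nilpotent. Proposition \ref{p:nil} says that $\bN(g)$ is the two-sided thick ideal generated by $\cone(g)$. The definition of the categorical center is used there and nowhere else. It follows that
\[
g\in\widehat\rho(\bP)\quad\Longleftrightarrow\quad g\text{ is nilpotent on some object outside }\bP.
\]
Since $\bP$ is prime, one object outside $\bP$ serves for any finite set of such $g$. The main difficulty in (a), closure under addition, thus reduces to the fact that a sum of commuting nilpotent elements is nilpotent. The inclusions of supports can be read off from the displayed equivalence. The same ideals $\bN(g)$ and the same common object then drive the proofs of (b), (c) and (d).

\subsection{\ }
Several ingredients come from earlier work. In the symmetric case Proposition \ref{p:nil} is due to Balmer \cite[Section 2]{B2}. Torsion subcategories for a central ring action, and their lattice properties, are studied in \cite{BIK,K}. The induction over $\mc K$ by which we move a central class past an object also occurs in \cite[Proposition 6.1.1(e)]{NVY2}.

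For surjectivity we keep the outline of \cite[Theorem 7.2.1]{NVY2}, which combines two known devices. One is Nakayama's lemma applied to products of cones, as in \cite[Theorem 7.3]{B2} and \cite[Section 3]{BKSS}. The other is the construction of a prime ideal avoiding a multiplicative set \cite[Lemma 2.2]{B1}, \cite[Theorem 3.2.3]{NVY1}. Both arguments are given in full below.

Later papers on the comparison map, such as \cite{NVY3,CV,SVW}, take its construction from \cite{NVY2}. We know of no other proof of Theorem A.

\subsection{Executive Summary}
The two proofs compare as follows.

\emph{Part (a).} In \cite[Section 6.2]{NVY2} one shows that $g^2$ kills $\cone(g)$ from both sides, which requires comparing the left and right actions. Additivity is obtained by splitting the cone of $(g+g')^3$ on $\cone(g)\otimes X\otimes\cone(g')$ and inducting on $X$. Stability under multiplication is obtained in a Verdier quotient. Here these steps are replaced by Proposition \ref{p:nil} and its corollary.

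\emph{Parts (b) and (d).} In \cite[Sections 6.1 and 7.1]{NVY2} one develops the properties of the central supports. The support of $\cone(g)\otimes A$ is then computed twice, the second time with truncated exact sequences and an exception at the irrelevant ideal. Here only the functor $\hHom^\bullet(\unit,-)_{\mf p}$ is used, and both parts are cases of Theorem \ref{t:lift}.

\emph{Part (c).} The proof in \cite[Corollaries 7.1.2 and 7.1.3]{NVY2} adapts to $C^\bullet$ the theorem from complexity theory that objects with zero dimensional support are projective \cite{BPW}. It also uses that the irrelevant ideal is the radical of a finitely generated ideal. Here the proof is a count of degrees, and the finiteness it needs is deduced from (wfg) in Lemma \ref{l:degrees}.

The standing assumption of \cite{NVY2} that $\End(\unit)$ is the base field is not used in our proof.

\section{Background on thick ideals and central actions}

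In this section we fix conventions and list the standard facts that will be used.

\subsection{The Balmer spectrum}
An M$\Delta$C is an essentially small triangulated category with a biexact monoidal product that makes it a suspended monoidal category in the sense of \cite{SA}. A \emph{thick ideal} is a thick subcategory stable under tensoring with arbitrary objects on either side, and $\langle A\rangle$ is the smallest one containing $A$.

A proper thick ideal $\bP$ is \emph{prime} if, for thick ideals $\bI$ and $\bJ$, the inclusion $\bI\otimes\bJ\subseteq\bP$ forces $\bI\subseteq\bP$ or $\bJ\subseteq\bP$. The primes form the space $\Spc\bK$, whose closed sets are the intersections of the sets $V(A)$.

\subsection{The action of the Tate cohomology ring}
For $g:\unit\to\Sigma^i\unit$, let $g_A:A\to\Sigma^iA$ be the morphism corresponding to $g\otimes\id_A$. It is natural in $A$ and commutes with $\Sigma$ up to sign, and $g\mapsto g_A$ is a ring homomorphism $\widehat R^\bullet\to\hEnd^\bullet(A)$ \cite[Proposition 2.1]{BKSS}. The same holds for $\id_A\otimes g$, which is why $\widehat C^\bullet$ is a subring.

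The functor $\hHom^\bullet(B,-)$ takes distinguished triangles to exact sequences of graded $\widehat R^\bullet$-modules. Up to sign, $g$ acts on $\hHom^\bullet(B,A)$ by composition with $g_A$. Hence $g_A=0$ if and only if $g$ annihilates $\id_A$, if and only if $g$ annihilates $\hHom^\bullet(B,A)$ for all $B$. In this case we say that $g$ \emph{kills} $A$. We call $g$ \emph{nilpotent on} $A$ if a power of $g$ kills $A$.

Tensoring the triangle that defines $\cone(g)$ with $A$ gives a distinguished triangle
\begin{equation}\label{e:tri}
A\xrightarrow{\ g_A\ }\Sigma^iA\longrightarrow\cone(g)\otimes A\longrightarrow\Sigma A.
\end{equation}
So, with $Y=\hHom^\bullet(B,A)$ and degree shifts omitted, there is an exact sequence
\begin{equation}\label{e:les}
Y\xrightarrow{\ \pm g\ }Y\longrightarrow\hHom^\bullet(B,\cone(g)\otimes A)\longrightarrow Y\xrightarrow{\ \pm g\ }Y.
\end{equation}
The signs depend only on degrees and do not affect kernels or images. Finally, for homogeneous $g,h\in\widehat R^\bullet$, the octahedral axiom shows that
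\begin{equation}\label{e:oct}
\text{a thick subcategory containing $\cone(g)$ and $\cone(h)$ contains $\cone(gh)$.}
\end{equation}

\subsection{Localization}
In a graded commutative ring $Z$, inverting a homogeneous element means inverting its square, which is central. Localization is exact. For $\mf p\in\Spech Z$, the subscript $\mf p$ indicates that all homogeneous elements outside $\mf p$ are inverted. Nakayama's lemma states that $Y/gY\neq0$ whenever $Y$ is a nonzero finitely generated graded $Z_{\mf p}$-module and $g\in\mf p$ is homogeneous.

\section{From nilpotent actions to the comparison maps}

In this section we prove part (a) of Theorem A.

\subsection{The thick ideal of a central class}
For homogeneous $g\in\widehat C^\bullet$, let $\bN(g)$ be the full subcategory of objects on which $g$ is nilpotent.

\begin{proposition}\label{p:nil}
We have $\bN(g)=\langle\cone(g)\rangle$. In particular, $\bN(g)$ is a thick ideal.
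\end{proposition}

\begin{proof}
An object $A$ lies in $\bN(g)$ exactly when $\hHom^\bullet(B,A)[g^{-1}]=0$ for all $B$; for the ``if'' direction consider $\id_A$. Since localization is exact, $\bN(g)$ is a thick subcategory. It contains $\cone(g)$, by \eqref{e:les} with $A=\unit$.

Let $A\in\bN(g)$, and let $h$ be a power of $g$ that kills $A$. Then $h$ kills $A\otimes X$ for every object $X$. For $X\in\mc K$ it also kills $X\otimes A$, because $h\in\widehat C^\bullet$ and so $h\otimes\id_X\otimes\id_A$ is identified with $\id_X\otimes h\otimes\id_A=0$. The objects $X$ with $X\otimes A\in\bN(g)$ form a thick subcategory containing $\mc K$, hence all of $\bK$. Thus $\bN(g)$ is a thick ideal, and it contains $\langle\cone(g)\rangle$.

Conversely, for $A$ and $h$ as above, the triangle \eqref{e:tri} for $h$ splits. So a shift of $A$ is a summand of $\cone(h)\otimes A$, which lies in $\langle\cone(g)\rangle$ by \eqref{e:oct}.
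\end{proof}

\begin{corollary}\label{c:common}
Let $\bP\in\Spc\bK$, and let $g_1,\dots,g_n\in\widehat C^\bullet$ be homogeneous elements whose cones are not in $\bP$. Then some object $A\notin\bP$ is killed by a power of the ideal $(g_1,\dots,g_n)\widehat R^\bullet$.
\end{corollary}

\begin{proof}
Thick ideals satisfy $\bI\otimes\bJ\subseteq\bI\cap\bJ$. Hence a finite intersection of thick ideals, none contained in $\bP$, is not contained in $\bP$. Choose $A\in\bN(g_1)\cap\dots\cap\bN(g_n)$ outside $\bP$. Each $g_l$ is nilpotent on $A$, so by graded commutativity the ideal they generate has a power that kills $A$.
\end{proof}

\subsection{The maps $\widehat\rho$ and $\rho$}
Let $Z$ be any graded subring of $\widehat C^\bullet$. For $\bP\in\Spc\bK$, denote by $\rho_Z(\bP)$ the ideal of $Z$ generated by the homogeneous $g\in Z$ with $\cone(g)\notin\bP$.

\begin{theorem}\label{t:rho}
For homogeneous $g\in Z$ the following are equivalent:
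\begin{enumerate}
\item[(i)] $g\in\rho_Z(\bP)$;
\item[(ii)] $g$ is nilpotent on some object $A\notin\bP$;
\item[(iii)] $\cone(g)\notin\bP$.
\end{enumerate}
Moreover, $\rho_Z$ is a continuous map $\Spc\bK\to\Spech Z$.
\end{theorem}

\begin{proof}
An element of $\rho_Z(\bP)$ lies in the ideal generated by finitely many of the defining generators, so (i) implies (ii) by Corollary \ref{c:common}. If (ii) holds, then $A\in\langle\cone(g)\rangle$ by Proposition \ref{p:nil}, which gives (iii). That (iii) implies (i) is the definition.

So the homogeneous elements outside $\rho_Z(\bP)$ are those whose cone lies in $\bP$. They include $1$, and by \eqref{e:oct} they are closed under products. Hence $\rho_Z(\bP)$ is prime. The closed sets of $\Spech Z$ are intersections of the sets $\{\mf p:g\in\mf p\}$ with $g$ homogeneous, and the preimage of such a set is the closed set $V(\cone(g))$.
\end{proof}

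\begin{proof}[Proof of Theorem A\textup{(a)}]
Take $Z=\widehat C^\bullet$ to obtain $\widehat\rho$, and $Z=C^\bullet$ to obtain $\rho$. Condition (iii) does not involve $Z$, so $\rho(\bP)=\widehat\rho(\bP)\cap C^\bullet$. If $\bP\in V(A)$, then by (ii) the ideal $\rho_Z(\bP)$ contains every homogeneous element of $Z$ that kills $A$. This gives both inclusions of supports.
\end{proof}

\section{The images of $\rho$ and $\widehat\rho$}

In this section we derive parts (b) and (d) of Theorem A from one lifting statement. We then prove part (c) by excluding the irrelevant ideal.

\subsection{Lifting a homogeneous prime}

\begin{theorem}\label{t:lift}
Let $Z$ be a graded subring of $\widehat C^\bullet$ and let $\mf p\in\Spech Z$. Suppose that
\[
H(A):=\hHom^\bullet(\unit,A)_{\mf p}
\]
is a finitely generated $Z_{\mf p}$-module for every $A\in\bK$. Then $\mf p$ is in the image of $\rho_Z$.
\end{theorem}

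\begin{proof}
Let $\mc M$ consist of $\unit$ and all products $\cone(g_1)\otimes\dots\otimes\cone(g_n)$ with $g_l\in\mf p$ homogeneous. By \eqref{e:les}, $H(A)/gH(A)$ embeds in $H(\cone(g)\otimes A)$. Since $H(\unit)\supseteq Z_{\mf p}\neq0$, Nakayama's lemma and induction on $n$ show that $H$ is nonzero on every object of $\mc M$.

On the other hand, $H$ vanishes on $\bN(s)$ for each homogeneous $s\in Z\setminus\mf p$. The union of these thick ideals is a thick ideal, because $\bN(s)\cup\bN(s')\subseteq\bN(ss')$, and it is disjoint from $\mc M$. By Zorn's lemma it is contained in a thick ideal $\bP$ that is maximal among those disjoint from $\mc M$.

We check that $\bP$ is prime. It is proper since $\unit\in\mc M$. Suppose that $\bI\otimes\bJ\subseteq\bP$ for thick ideals $\bI,\bJ\not\subseteq\bP$, and put
\[
\bI'=\{X:X\otimes\bJ\subseteq\bP\},\qquad \bJ'=\{X:\bI'\otimes X\subseteq\bP\}.
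\]
These are thick ideals containing $\bP\cup\bI$ and $\bP\cup\bJ$, respectively. By maximality each contains an object of $\mc M$. The product of these two objects lies in both $\mc M$ and $\bP$, a contradiction.

Now let $g\in Z$ be homogeneous. If $g\in\mf p$, then $\cone(g)\in\mc M$, so $\cone(g)\notin\bP$. If $g\notin\mf p$, then $\cone(g)\in\bN(g)\subseteq\bP$. Therefore $\rho_Z(\bP)=\mf p$.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(b)} and \textup{(d)}]
For (d), apply Theorem \ref{t:lift} with $Z=\widehat C^\bullet$. For (b), take $Z=C^\bullet$ and $\mf p\in\Proj C^\bullet$, and choose a homogeneous $t\in C^{>0}\setminus\mf p$. Every element of $\hHom^\bullet(\unit,A)$ is moved into nonnegative degrees by a power of $t$. Hence $H(A)=\Hom^\bullet(\unit,A)_{\mf p}$, which is finitely generated by (wfg), and the theorem applies.
\end{proof}

\subsection{The irrelevant ideal}

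\begin{lemma}\label{l:degrees}
If $\bK$ satisfies \textup{(wfg)}, then there are homogeneous $g_1,\dots,g_n\in C^{>0}$ such that each power of the ideal $\mf a=(g_1,\dots,g_n)R^\bullet$ contains $R^j$ for all large $j$.
\end{lemma}

\begin{proof}
The $C^\bullet$-module $R^\bullet$ is generated in degrees at most $d$, for some $d\geq 0$. Thus $R^{>d}\subseteq C^{>0}R^\bullet$. But $R^{>d}$ is a shift of $\Hom^\bullet(\unit,\Sigma^{d+1}\unit)$, so it is itself a finitely generated $C^\bullet$-module. Only finitely many homogeneous elements $g_1,\dots,g_n$ of $C^{>0}$ are needed to express its generators, and therefore
\begin{equation}\label{e:rec}
R^j=\sum_{l=1}^n g_l\,R^{\,j-\deg g_l}\qquad\text{for all }j>d.
\end{equation}
If $e$ bounds the degrees of the $g_l$, induction on $m$ gives $R^j\subseteq\mf a^m$ for $j>d+(m-1)e$.
\end{proof}

\begin{proof}[Proof of Theorem A\textup{(c)}]
Let $\bK$ be the stable category of a finite tensor category $\bT$. In view of (b), it remains to show that no $\rho(\bP)$ contains $C^{>0}$. Suppose that one does. Apply Corollary \ref{c:common} to the elements $g_l$ of Lemma \ref{l:degrees}; their cones are not in $\bP$ by Theorem \ref{t:rho}. We obtain an object $A\notin\bP$ that is killed by $R^j$, and so by $C^j$, for all large $j$.

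Let $S$ be the direct sum of the finitely many simple objects of $\bT$. The $C^\bullet$-module $\Hom^\bullet(S,A)$ is finitely generated and is annihilated by $C^j$ for all large $j$. Hence $\Hom_{\bK}(S,\Sigma^jA)=0$ for some $j$. Every object of $\bT$ has a finite composition series, and short exact sequences in $\bT$ give distinguished triangles in $\bK$. Induction on length now shows that $\Hom_{\bK}(X,\Sigma^jA)=0$ for every object $X$. Taking $X=\Sigma^jA$ gives $A\cong0$, which contradicts $A\notin\bP$.
\end{proof}

\begin{remark}
For a finite tensor category over a field $k$, each $R^j$ is finite dimensional. So \eqref{e:rec} shows that $R^\bullet$ is a finite module over the noetherian subalgebra generated by $g_1,\dots,g_n$, and hence so is its submodule $C^\bullet$. Thus (wfg) already implies that $C^\bullet$ is a finitely generated $k$-algebra, a condition that appears as a separate hypothesis in \cite[Theorem 1.2(2)]{CV}.
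\end{remark}

\begin{thebibliography}{BKSS}

\bibitem[B1]{B1} P. Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[B2]{B2} P. Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[BIK]{BIK} D. Benson, S. B. Iyengar, and H. Krause, \emph{A local-global principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 451--476.

\bibitem[BPW]{BPW} P. A. Bergh, J. Y. Plavnik, and S. Witherspoon, \emph{Support varieties for finite tensor categories: complexity, realization, and connectedness}, J. Pure Appl. Algebra \textbf{225} (2021), 106705.

\bibitem[BKSS]{BKSS} A. B. Buan, H. Krause, N. Snashall, and \O. Solberg, \emph{Support varieties -- an axiomatic approach}, Math. Z. \textbf{295} (2020), 395--426.

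\bibitem[BKS]{BKS} A. B. Buan, H. Krause, and \O. Solberg, \emph{Support varieties: an ideal approach}, Homology Homotopy Appl. \textbf{9} (2007), 45--74.

\bibitem[CV]{CV} M. Cai and K. B. Vashaw, \emph{Formal extension of noncommutative tensor-triangular support varieties}, arXiv:2410.00853.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem[K]{K} H. Krause, \emph{Central support for triangulated categories}, arXiv:2301.10464.

\bibitem[NVY1]{NVY1} D. K. Nakano, K. B. Vashaw, and M. T. Yakimov, \emph{Noncommutative tensor triangular geometry}, Amer. J. Math. \textbf{144} (2022), 1681--1724.

\bibitem[NVY2]{NVY2} D. K. Nakano, K. B. Vashaw, and M. T. Yakimov, \emph{On the spectrum and support theory of a finite tensor category}, Math. Ann. \textbf{390} (2024), 205--254; arXiv:2112.11170.

\bibitem[NVY3]{NVY3} D. K. Nakano, K. B. Vashaw, and M. T. Yakimov, \emph{A Chinese remainder theorem and Carlson's theorem for monoidal triangulated categories}, arXiv:2311.17883.

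\bibitem[Q]{Q} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--572, 573--602.

\bibitem[SVW]{SVW} \O. Solberg, K. B. Vashaw, and S. Witherspoon, \emph{Noncommutative tensor triangular geometry: modules, bimodules, and unipotent Hopf algebras}, arXiv:2511.10531.

\bibitem[SA]{SA} M. Su\'arez-\'Alvarez, \emph{The Hilton--Eckmann argument for the anti-commutativity of cup products}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2241--2246.

\end{thebibliography}

\end{document}
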